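# Exterior powers and the Bott map: a short computation of the operations and cooperations in Witt theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ananyevskiy's computation of the integral cooperations, the rational cooperations and the rational stable operations of derived Witt theory, over any field of characteristic not 2. The key point is that, modulo decomposables, the Bott map multiplies the $n$-th exterior power by $n^2$ for odd $n$ and kills it for even $n$.

## 1. The theorem

Let $k$ be a field of characteristic not 2, and let $KO\in SH(k)$ be hermitian K-theory. Write $K=KW=KO[\eta^{-1}]$ for the spectrum of derived Witt theory, and $\beta\in K^{-8,-4}(\mathrm{pt})$ for the Bott element. Let $\beta_l,\beta_r\in K_{8,4}(K)$ be the images of $\beta$ under the left and right units. We let a variable $v$ act on $K_{**}(K)$ as multiplication by $\beta_l^{-1}\beta_r$.

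For $j\ge0$ put
$$f_j(v)=\frac{\prod_{i=0}^{j-1}\bigl(v-(2i+1)^2\bigr)}{4^j\,(2j)!}\in\mathbb Q[v].$$
The definition gives
$$f_j\bigl((2m+1)^2\bigr)=\binom{m+j}{2j},\qquad vf_j=(2j+1)^2f_j+8(j+1)(2j+1)f_{j+1}.\tag{1}$$
So $M_0=\bigoplus_j\mathbb Zf_j$ is stable under multiplication by $v$. Let $M=\bigcup_n v^{-n}M_0\subset\mathbb Q[v^{\pm1}]$. This is the group generated by all $v^{-n}f_j$.

**Theorem** (Ananyevskiy [A, Theorems 1.1–1.3]).

**(a)** *There is a canonical isomorphism of $K_{**}(\mathrm{pt})[v^{\pm1}]$-modules*
$$K_{**}(\mathrm{pt})\otimes_{\mathbb Z}M\xrightarrow{\ \sim\ }K_{**}(K),\qquad 1\mapsto1.$$
*In particular, $K_{p,q}(K)\cong W(k)\otimes M$ if $4\mid p-q$, and $K_{p,q}(K)=0$ otherwise.*

**(b)** *The ring homomorphism $W_{\mathbb Q}(k)[\eta^{\pm1},\beta_l^{\pm1},\beta_r^{\pm1}]\to(K_{\mathbb Q})_{**}(K_{\mathbb Q})$ is an isomorphism.*

**(c)** *The map $\phi\mapsto(\beta^{-m}\phi(\beta^m))_{m\in\mathbb Z}$ is an isomorphism of bigraded left $K_{\mathbb Q}^{**}(\mathrm{pt})$-modules*
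$$K_{\mathbb Q}^{**}(K_{\mathbb Q})\xrightarrow{\ \sim\ }\bigoplus_{r,s\in\mathbb Z}\beta^r\eta^s\prod_{m\in\mathbb Z}W_{\mathbb Q}(k).$$
*In particular, $K_{\mathbb Q}^{p,q}(K_{\mathbb Q})=0$ if $4\nmid p-q$. In bidegree $(0,0)$ it is an isomorphism of algebras, taking composition to the componentwise product.*

### Previous work

The only earlier proof of the whole theorem that I know is the one in [A]. It has four steps:

1. Develop Thom isomorphisms, transfers, a projective bundle theorem and duality in homology (§5).
2. Compute the four Borel classes of a triple tensor product of rank 2 symplectic bundles, the *ternary law* (§8).
3. Derive from it an infinite bidiagonal matrix for the Bott map (Lemma 9.1).
4. Compute one inverse limit and two direct limits, using recursively constructed bases (Theorems 9.4, 10.2 and 10.4).

Déglise and Fasel [DF] obtain related rational results, also through ternary laws. Fasel and Haution [FH], building on Zibrowius [Z], prove that symmetric and symplectic forms make up a $\lambda$-ring. From this they obtain ternary laws and stable Adams operations.

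After inverting 2 one can also approach these questions through Bachmann's comparison with real étale homotopy theory [B]; see also Röndigs [R]. That route needs much deeper input. It also says nothing about (a) over nonreal fields, where $W(k)[1/2]=0$. Bachmann and Hopkins [BH] compute the 2-local operations of connective Witt theory from their resolution of the $\eta$-periodic sphere.

### What is new

The theorem is Ananyevskiy's, and the contribution here is the proof. We use exterior powers as coordinates on the cohomology of the quaternionic Grassmannian. In these coordinates the Bott map is **diagonal on indecomposables, integrally** (Proposition 3). The values of the $f_j$ in (1) are, up to sign, the entries of the change of coordinates. This gives (a) directly, and (b) and (c) follow formally.

The ternary law, the bidiagonal matrix, the auxiliary bases and the inverse limit are therefore not needed. Step 1 is replaced by Yoneda's lemma. We use no result proved in [A] or in the other papers just mentioned. The only motivic inputs are the foundational facts in §2.

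From [A] I keep the telescope presentation of $KO$ and the observation that the Bott map kills products. The description of cooperations by numerical polynomials goes back to Adams, Harris and Switzer [AHS]. Lemma 2 is an elementary variant of Zibrowius's idea [Z] of detecting representations with forms on an extension of a maximal torus. Its proof uses the classical contravariant form. The eigenvalue $n^2$ reflects the known action of the odd Adams operations on $\beta$ [BH, FH].

## 2. Standard input

Let $HGr$ be the infinite quaternionic Grassmannian and $HP^N$ the quaternionic projective space, a smooth affine variety. The (co)homology of a pointed space such as $HGr$ is reduced. Ring and module spectra are taken in the homotopy category $SH(k)$. Sign conventions are those of [A].

**(F1) Witt theory** ([PW3, Theorems 1.3, 1.5], [A′, Theorem 6.5]). The spectrum $K$ is a commutative ring spectrum, and $K^{**}(\mathrm{pt})=W(k)[\eta^{\pm1},\beta^{\pm1}]$ with $\eta$ in bidegree $(-1,-1)$. For smooth $X$, the ring $\bigl(\bigoplus_nK^{4n,2n}(X)\bigr)/(\beta-1)$ is the Witt ring $W^\pm(X)$ of symmetric and symplectic bundles under tensor product. Every element of $W(k)$ comes from an endomorphism of the sphere spectrum: $\langle a\rangle$ comes from multiplication by $a$ on $\mathbb A^1/(\mathbb A^1-0)$.

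**(F2) The spectrum $KO$** ([PW3, Theorems 8.2, 9.8 and §12]). The space $HGr$ classifies virtual symplectic bundles of rank zero. Let $\tau\in KO^{4,2}(HGr)$ be the universal one. There is an equivalence $HP^1\simeq S^{4,2}$ under which $u=\tau|_{HP^1}$ is the suspension of $1$. Let
$$B\colon HP^1\wedge HP^1\wedge HGr\to HGr$$
be the *Bott map*, which classifies $u\otimes u\otimes\tau$. Then $KO$ is the telescope of the spectra $\Sigma^{-8n-4,-4n-2}HGr$ along $B$, and the $n$-th term maps to $KO$ by $\beta^{-n}\tau$. (In [PW3] the terms are $\mathbb Z\times HGr$. The telescope is the same, because the bonding maps land in rank zero.)

**(F3) Borel classes** ([PW1, §§8, 10], [PW2, Theorem 9.1], [PW3, §5]). A symplectic bundle $V$ on a smooth variety $X$ has a total Borel class $b_t(V)=1+\sum_i b_i(V)t^i$, with $b_i(V)\in K^{4i,2i}(X)$. It is natural, is multiplicative in orthogonal sums, and equals $1+[V]t$ in rank 2. Moreover:

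* After a pullback that is injective on $K^{**}$, the bundle $V$ is an orthogonal sum of rank 2 bundles.
* $K^{**}(X\times HP^N)=K^{**}(X)[z]/(z^{N+1})$, where $z$ is the class of the tautological bundle.
* For every commutative $K$-algebra $A$, the ring $A^{**}(HGr_+)$ is, naturally in $A$, the ring of homogeneous power series over $A^{**}(\mathrm{pt})$ in the universal classes $b_1,b_2,\dots$.

Two standard consequences will be used. First, the orthogonal sum maps $(HP^N)^r\to HGr$, for all $N$ and $r$, are jointly injective on $K^{**}$. Indeed, they send the $b_i$ to the elementary symmetric polynomials.

Second, if $X$ is smooth affine and $g\colon X\to HGr$ classifies $V-V'$, then $g^*b_t=b_t(V)/b_t(V')$. To see this, add a complement to make $V'$ trivial, and embed $V$ in a trivial symplectic bundle.

**Lemma 1.** *The $K$-module $K\wedge HGr$ is free, with basis dual to the nonconstant monomials $b^I$ in the Borel classes.*

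*Proof.* Let $E$ be a $K$-module and let $(4|I|,2|I|)$ be the bidegree of $b^I$. Apply (F3) to the square-zero extension $A=K\oplus E$. We get, naturally in $E$,
$$\operatorname{Hom}_K(K\wedge HGr,E)=E^{0,0}(HGr)=\prod_IE^{-4|I|,-2|I|}(\mathrm{pt})\,b^I=\operatorname{Hom}_K\Bigl(\bigoplus_I\Sigma^{4|I|,2|I|}K,\;E\Bigr).$$
By Yoneda's lemma the two modules are isomorphic, and $b^I$ corresponds to the $I$-th projection. ∎

**Convention.** Until the end of the proof of (a), we set $\beta=1$ in cohomology and $\beta_l=1$ in homology. This just means reading bidegrees modulo $(8,4)$. The coefficient ring becomes $R=W(k)[\eta^{\pm1}]$, and $\beta_r$ becomes $v$.

## 3. Characters determine Witt classes

Let $U_1,\dots,U_d$ be rank 2 symplectic bundles on a smooth variety $X$, and let $G=SL_2^d$. The character ring of $G$ is $C=\mathbb Z[x_1,\dots,x_d]$, where $x_i$ is the character of the $i$-th standard representation $k^2$. Define a ring homomorphism
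$$\omega\colon C\to W^\pm(X),\qquad x_i\mapsto[U_i].$$

Let $V$ be a representation built from the trivial and standard representations using $\oplus$, $\otimes$ and $\Lambda^n$. Write $\chi_V$ for its character. The same construction applied to $\langle1\rangle$ and the $U_i$ gives a bundle $V_X$, which is an orthogonal sum of a symmetric and a symplectic bundle.

**Lemma 2.** $[V_X]=\omega(\chi_V)$ *in $W^\pm(X)$.*

*Proof.* This is clear if only $\oplus$ and $\otimes$ are used. In general, move the negative terms of the polynomial $\chi_V$ to the other side. It then suffices to show that $\chi_V=\chi_{V'}$ implies $[V_X]=[V'_X]$.

The dot product on $k^2$ induces a symmetric form $(\ ,\ )$ on $V$. This form has an orthonormal basis of weight vectors, and it satisfies $(ga,a')=(a,g^{\mathsf t}a')$. Let $w\in G$ have all components equal to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The symplectic form on $k^2$ induces on $V$ the invariant form $(a,wa')$. Its symmetric and skew parts are the eigenspaces of $-1\in G$. Twisting this invariant form by the $G$-torsor of symplectic frames of the $U_i$ gives $V_X$.

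A subrepresentation has the same orthogonal complement for the two forms. So it suffices to find a $G$-stable Lagrangian in $V\perp-V'$ for the symmetric form.

Let $L\subset V\perp-V'$ be a maximal totally isotropic subrepresentation, and put $Q=L^\perp/L$. The weight spaces of $V\perp-V'$ are mutually orthogonal, and each is hyperbolic because $\chi_V=\chi_{V'}$. Hence each weight space $Q_\mu=L_\mu^\perp/L_\mu$ is hyperbolic.

Suppose $Q\neq0$. Choose a highest weight $\mu$ of $Q$ and a nonzero $a\in Q_\mu$ with $(a,a)=0$. Upper unitriangular elements $g_1,g_2\in G(\bar k)$ fix $a$. So for diagonal $\delta\in G(\bar k)$,
$$(a,\;g_1^{\mathsf t}\,\delta\,g_2\,a)=\mu(\delta)\,(a,a)=0.$$
The products $g_1^{\mathsf t}\delta g_2$ are dense in $G$, so $(a,ga)=0$ for all $g\in G(\bar k)$. Therefore $(ga,g'a)=0$ for all $g,g'$. Thus $a$ generates a nonzero totally isotropic subrepresentation of $Q$, contradicting the maximality of $L$. ∎

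## 4. The Bott map on exterior powers

For a symplectic bundle $V$ of rank $2r$, put $\Lambda_t(V)=\sum_n[\Lambda^nV]t^n\in W^\pm(X)[t]$. This is multiplicative in orthogonal sums and equals $1+[V]t+t^2$ in rank 2. By the splitting principle,
$$\Lambda_t(V)=(1+t^2)^r\,b_s(V),\qquad\text{where } s=\frac t{1+t^2}=t-t^3+t^5-\cdots.$$
Accordingly, define the *universal exterior powers* $\lambda_n\in K^{**}(HGr)$ by
$$\sum_{n\ge1}\lambda_nt^n=\sum_{i\ge1}b_is^i.\tag{2}$$
If $X$ is smooth affine and $g\colon X\to HGr$ classifies $V-V'$, then
$$1+\sum_{n\ge1}g^*(\lambda_n)\,t^n=\Lambda_t(V)/\Lambda_t(V').\tag{3}$$

Define an $R$-linear endomorphism $D$ of $K^{**}(HGr)$ by $B^*c=u\times u\times Dc$. Call a class *decomposable* if it is a linear combination of products of at least two Borel classes. Since $u^2=0$ on $HP^1$, the map $D$ kills decomposables.

**Proposition 3.** *If $n$ is even, then $D\lambda_n=0$. If $n$ is odd, then $D\lambda_n\equiv n^2\lambda_n$ modulo decomposables.*

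*Proof.* Take $X=HP^1\times HP^1\times(HP^N)^r$. Apply §3 to its $r+2$ tautological bundles and the trivial symplectic plane. Call the corresponding variables $x,y,z_1,\dots,z_r,h$. Then $\omega$ factors through the torsion-free ring $\bar C=C/(x^2,y^2,h)$. Put
$$\zeta=\sum_i(z_i-h),\qquad \xi=(x-h)(y-h)\,\zeta.$$

The character ring $C$ has the usual exterior powers $\lambda^n$ and Adams operations $\psi^n$. The $\psi^n$ are ring homomorphisms, and
$$\sum_{n\ge0}\lambda^n(\chi)t^n=\exp\sum_{n\ge1}(-1)^{n-1}\psi^n(\chi)\frac{t^n}n.\tag{4}$$
Equivalently, $\psi^n=\nu_n(\lambda^1,\dots,\lambda^n)$ for the Newton polynomial $\nu_n$. This polynomial has integer coefficients, no constant term, and linear part $(-1)^{n-1}n\lambda^n$.

We apply these operations in $C$ and read the results in $\bar C\subset\bar C\otimes\mathbb Q$. For $\chi=x-h$, the left side of (4) becomes
$$\frac{1+xt+t^2}{1+t^2}=1+xs=\exp(xs).$$
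So $\psi^n(x-h)$ is $0$ for even $n$ and $(-1)^{(n-1)/2}nx$ for odd $n$. The same holds for $y$. By multiplicativity, $\psi^n(\xi)$ is $0$ for even $n$ and $n^2xy\,\psi^n(\zeta)$ for odd $n$. Since $(xy)^2=0$, formula (4) gives
$$\sum_{n\ge0}\lambda^n(\xi)t^n=1+xy\sum_{n\text{ odd}}n\,\psi^n(\zeta)\,t^n\qquad\text{in }\bar C[[t]].\tag{5}$$

Let $g\colon(HP^N)^r\to HGr$ be the orthogonal sum map. By (3), Lemma 2 and the definition of $B$,
$$\omega(\lambda^n\zeta)=g^*\lambda_n,\qquad \omega(\lambda^n\xi)=u\times u\times g^*D\lambda_n .$$
Apply $\omega$ to (5) and compare the coefficients of $\omega(xy)=u\times u$. Since the maps $g^*$ are jointly injective, we obtain $D\lambda_n=0$ for even $n$. For odd $n$ we obtain
$$D\lambda_n=n\,\nu_n(\lambda_1,\dots,\lambda_n)\equiv n^2\lambda_n.\qquad∎$$

## 5. Proof of the theorem

**Part (a).** Put $H=K_{**}(HGr)$, and let $T\colon H\to H$ be suspension followed by $B_*$. For the Kronecker pairing we have $\langle c,Te\rangle=\langle Dc,e\rangle$. Since $K\wedge KO=K\wedge K$, fact (F2) gives
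$$K_{**}(K)=\operatorname{colim}\bigl(H\xrightarrow{T}H\xrightarrow{T}\cdots\bigr),$$
where the $n$-th copy of $H$ maps to $K_{**}(K)$ by $v^{-n}\tau_*$.

In the basis of Lemma 1, let $e_j\in H$ be dual to $b_{2j+1}$, and put $P=\bigoplus_{j\ge0}Re_j$. By (2), $\lambda_n$ is $b_n$ plus an integer combination of $b_{n-2},b_{n-4},\dots$. So the $\lambda_n$ of either parity span the same group as the $b_n$ of that parity.

By Proposition 3, $D$ therefore kills every monomial other than $b_1,b_3,b_5,\dots$. Hence $T(H)\subset P$, and we may replace $H$ by $P$ in the colimit.

Define an $R$-linear isomorphism
$$\theta\colon R\otimes M_0\to P,\qquad f_j\mapsto(-1)^je_j.$$
The coefficient of $t^{2m+1}$ in $s^{2j+1}$ is $(-1)^{m-j}\binom{m+j}{2j}$. So (1) and (2) give
$$\langle\lambda_n,\theta f\rangle=(-1)^mf(n^2)\qquad\text{for } n=2m+1,\ f\in M_0.$$
Decomposables pair to zero with $P$, so Proposition 3 yields, for every odd $n$,
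$$\langle\lambda_n,T\theta f\rangle=\langle D\lambda_n,\theta f\rangle=n^2\langle\lambda_n,\theta f\rangle=\langle\lambda_n,\theta(vf)\rangle.$$
Elements of $P$ are determined by their pairings with the odd $\lambda_n$. Hence $T\theta f=\theta(vf)$, and
$$K_{**}(K)\cong R\otimes\operatorname{colim}\bigl(M_0\xrightarrow{v}M_0\xrightarrow{v}\cdots\bigr)=R\otimes M.$$

Under this isomorphism $v^{-n}f$ corresponds to $v^{-n}\tau_*\theta f$, so it is $R[v^{\pm1}]$-linear. Finally, $\theta(1)=e_0$ is the image of the fundamental class of $HP^1\simeq S^{4,2}$, because $b_1$ restricts to $u$ and all other nonconstant monomials restrict to $0$. Since $\tau|_{HP^1}$ is the suspension of the unit, $\tau_*e_0=1$. Restoring $\beta$ gives (a).

**Part (b).** Since $\deg f_j=j$, we have $M\otimes\mathbb Q=\mathbb Q[v^{\pm1}]$. By (a), the module $(K_{\mathbb Q})_{**}(K_{\mathbb Q})=K_{**}(K)\otimes\mathbb Q$ is free on the element $1$ over
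$$W_{\mathbb Q}(k)[\eta^{\pm1},\beta_l^{\pm1},v^{\pm1}]=W_{\mathbb Q}(k)[\eta^{\pm1},\beta_l^{\pm1},\beta_r^{\pm1}].$$
This is (b).

**Part (c).** Put $E=K_{\mathbb Q}$ and $Z=\bigoplus_{m\in\mathbb Z}S^{8m,4m}$. By (b), the map $\gamma=(\beta^m)_m\colon Z\to E$ is an isomorphism on $E$-homology.

For a compact object $Y\in SH(k)$, consider the product map
$$E^{**}(Y)\otimes_{E^{**}(\mathrm{pt})}E_{**}(X)\to(E\wedge X)^{**}(Y),$$
which is natural in the spectrum $X$. It is bijective whenever $E\wedge X$ is a free $E$-module. This covers $X=Z$ and, by Lemma 1, all shifts of $HGr$. Passing to the telescope, it is bijective for $X=KO$. It is then bijective for $X=E$, because $E\wedge KO=E\wedge E$.

Thus $E\wedge\gamma$ induces a bijection on maps from every compact $Y$. Compact objects generate $SH(k)$, so $E\wedge\gamma\colon E\wedge Z\to E\wedge E$ is an isomorphism of $E$-modules. Applying $\operatorname{Hom}_E(-,\Sigma^{p,q}E)$ shows that
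$$E^{p,q}(E)\to\prod_{m\in\mathbb Z}E^{p-8m,q-4m}(\mathrm{pt}),\qquad\phi\mapsto(\phi(\beta^m))_m,$$
is bijective. These maps are left $E^{**}(\mathrm{pt})$-linear. Multiplying the $m$-th component by $\beta^{-m}$ gives the module isomorphism in (c).

Stable operations commute with endomorphisms of the sphere spectrum, so by (F1) they are $W_{\mathbb Q}(k)$-linear. If $\phi(\beta^m)=a_m\beta^m$ and $\phi'(\beta^m)=a'_m\beta^m$ with $a_m,a'_m\in W_{\mathbb Q}(k)$, it follows that $\phi\phi'(\beta^m)=a_ma'_m\beta^m$. This proves the last assertion. ∎
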